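# Learning to Commit with Doubly Logarithmic Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader repeatedly commits to a strategy and observes the best response of a follower whose payoffs are unknown. For Stackelberg games with m leader actions, n follower actions and a positive margin, we give an algorithm with regret O(mn log log T) plus a term independent of T. Earlier bounds for general games were polylogarithmic in T. The rate log log T is optimal, and the factor mn is optimal for deterministic algorithms. We then settle the trade-off left open by Feng, Tang and Xu for persuading a receiver with unknown utility over m states. They obtained regret O(m2^m log log T) and O(m⁶ polylog(mT)). We obtain O(log log T + m² log² m) with no regularity assumption. For two-signal schemes this is optimal up to the factor log² m.

## 1. Problems, prior work and results

Logarithms are base 2, and T ≥ 4. All hidden constants are absolute.

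### 1.1 Stackelberg games

The leader's strategies form a compact convex set X ⊂ ℝ^m inside the unit ℓ₁ ball. In a normal-form game, X is the simplex. The follower has n ≥ 2 actions. Action a pays him ⟨v_a,x⟩, where the matrix V ∈ [0,1]^{n×m} with rows v_a is unknown. The leader's payoff u(x,a) ∈ [0,1] is known and linear in x.

In round t the leader plays x_t and observes a best response a_t. Ties are broken arbitrarily. Define

$$\mathrm{OPT}=\max\{u(x,a): a\text{ is a best response to }x\},\qquad R_T=\sum_{t\le T}\big(\mathrm{OPT}-u(x_t,a_t)\big).$$

Action a has *margin Δ at x* if ⟨v_a−v_b,x⟩ ≥ Δ for all b ≠ a. We assume that the leader knows a number Δ ∈ (0,1] such that some action a\* attaining OPT has margin Δ somewhere. This is the inducibility gap assumption [WSFX22], imposed on one action only.

A system of *anchors* is a set A of actions with points x̄_a ∈ X, for a ∈ A, such that:

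- each a ∈ A is a best response to x̄_a;
- some a\* ∈ A attaining OPT has margin Δ at its anchor.

**Prior work.** Learning an optimal commitment from best responses was introduced by Letchford, Conitzer and Munagala [LCM09] and developed by Peng et al. [PSTZ19].

- For L-bit payoffs, Bacchiocchi et al. [BBC+24] use $\tilde O\big(n^2(m^7L+\binom{m+n}{m})\big)$ queries. This grows linearly with the precision.
- For real payoffs, Haghtalab et al. [HLNW22] obtain regret $\tilde O\big((\mathcal V^{-1}\sqrt m+nm^{2.5})\log^4T\big)$, where $\mathcal V$ is a volume parameter. They also treat non-myopic followers, which we do not.

Doubly logarithmic regret was known in special models. These include posted pricing [KL03], contextual pricing [PS18, LPS21], persuasion with two actions [FTX22, LL24], and persuasion with an unknown bias parameter [PZTC26]. To my knowledge, no o(log T) bound was known for general finite games.

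**Theorem 1.** Given anchors, a deterministic algorithm that does not know T has regret

$$R_T=O\big(mn\log\log T+mn\log(mn/\Delta)\big).$$

If no anchors are given, the bound increases by (5/Δ)^m + O(m²n log(mn/Δ)), which is independent of T.

**Theorem 2.** Consider normal-form games with given anchors and Δ = (16n)^{-2}. Let T be sufficiently large in terms of m and n.

(a) If m ≥ 5 and n ≥ 3, every deterministic algorithm has worst-case regret Ω(mn log log T).

(b) If m,n ≥ 2, every randomized algorithm has worst-case expected regret Ω(min(m,n) log log T).

### 1.2 Persuasion with unknown utility

This is the online Bayesian recommendation problem of Feng, Tang and Xu [FTX22]. States are drawn independently from a known prior λ on m ≥ 2 states. In each round the sender commits to a signaling scheme. The receiver sees the realized signal and accepts or rejects. The sender earns 1 on acceptance.

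Identify a signal with the vector y given by y_i = λ_i Pr(signal | i). Its probability, or *mass*, is |y| = Σ_i y_i. The receiver accepts exactly when w·y ≥ 0, where w ∈ ℝ^m is unknown and arbitrary. Put

$$F=\{y:0\le y\le\lambda,\ w\cdot y\ge0\}.$$

The accepted signals of any scheme sum to a point of F. Hence the optimal payoff per round is OPT = max_{y∈F}|y|. Regret is T·OPT minus the expected total payoff.

**Prior work.** Feng, Tang and Xu proved the upper bounds O(m2^{m−1} log log T) and O(m⁶ log^{O(1)}(mT)), both using two-signal schemes. They also proved a lower bound of Ω(log log T) for arbitrary schemes, already with two states. Their results leave open whether polynomial dependence on m is compatible with log log T. We show that it is, and that m does not multiply log log T at all.

**Theorem 3.** A randomized algorithm using two-signal schemes has regret

$$O(\log\log T+m^2\log^2m)$$

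for every λ and w. Conversely, for large m and T ≥ m³, every algorithm using two-signal schemes has worst-case regret Ω(m²), and every algorithm has worst-case regret Ω(m).

### 1.3 The idea

Li and Lin [LL24] study persuasion with known utilities and an unknown prior. They vary a signal until the receiver changes action, and read a linear equation off the indifference point. They then *robustify* their estimated solution by mixing it toward a point where the intended action is strictly optimal (see also [ZIX21]).

We use the robustification path itself as the experiment. We choose an optimistic solution, robustify it, and slowly remove the robustification, in the one-sided manner of [KL03]. This costs constant regret. When the follower finally deviates, we obtain an indifference equation whose error is polynomially smaller than the error of the optimistic model. That can happen only O(mn) times on each of O(log log T) scales.

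Optimism and the determinant argument come from linear bandits [DHK08]. Doubly exponential scales appear in [KL03, PS18]. Theorem 2(a) adapts the fooling-set argument for Equality from communication complexity.

## 2. Proof of Theorem 1

Let D = mn, and fix an integer k₀ ≥ 2²²D²/Δ⁴. The algorithm stores *records* (Z,κ), with Z ∈ ℝ^{n×m} and κ ≥ k₀. A matrix W ∈ [0,1]^{n×m} is *consistent* if |⟨W,Z⟩| ≤ 16κ^{-3} for every record. The algorithm repeats the following epoch.

1. Choose (W,a,x) to maximize u(x,a), subject to these conditions: W is consistent, a ∈ A, and under W the action a is a best response to x and has margin Δ at x̄_a. Put y(α) = (1−α)x + αx̄_a.
2. Play y(k^{-2}) for k = k₀, k₀+1, … until the response differs from a. Let κ be the last value of k.
3. Put α = κ^{-2}. Put β = (κ−1)^{-2} if κ > k₀, and β = 1 otherwise. Bisect [α,β] until β−α ≤ 8κ^{-3}, maintaining that a is a best response to y(β) and that the response observed at y(α) is some b ≠ a.
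4. Store (Z,κ), where Z = (e_a−e_b)y(α)^⊤.

**The true matrix stays consistent.** At the end of step 3,

$$\langle v_a-v_b,y(\alpha)\rangle\le0\le\langle v_a-v_b,y(\beta)\rangle .$$

These two inner products differ by at most 2(β−α). So |⟨V,Z⟩| ≤ 16κ^{-3}. The feasible set in step 1 is therefore compact and nonempty, and u(x,a) ≥ OPT.

In contrast, the matrix W chosen in the epoch satisfies

$$\langle W,Z\rangle\ge\alpha\Delta\ge\Delta\kappa^{-2}.\tag{1}$$

**Regret of an epoch.** If the response to y(α) is a, the payoff is at least (1−α)OPT. So step 2 costs at most 1 + Σ_{k≥2}k^{-2} ≤ 2, even if it never ends.

If κ > k₀, step 3 uses no rounds, because (κ−1)^{-2} − κ^{-2} ≤ 8κ^{-3}. If κ = k₀, it uses at most 3 log k₀ rounds.

**Lemma 4.** For every h ≥ k₀, fewer than 8D records have κ ∈ [h, h^{9/8}).

*Proof.* Suppose there are N = 8D such records. List them chronologically as Z₁,…,Z_N, and let W₁,…,W_N be the matrices chosen in their epochs. View all of these as vectors in ℝ^D, so that ‖Z_j‖² ≤ 2 and ‖W_j‖² ≤ D. Put ρ = 16h^{-3} and

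$$M_j=\frac{\rho^2}{D}I+\sum_{i<j}Z_iZ_i^\top .$$

Consistency gives W_j^⊤M_jW_j ≤ Nρ². By (1) and Cauchy–Schwarz,

$$Z_j^\top M_j^{-1}Z_j\ \ge\ \frac{\Delta^2h^{-9/2}}{N\rho^2}=\frac{\Delta^2h^{3/2}}{2^{11}D}\ \ge\ h .$$

Since det M_{j+1} = (1+Z_j^⊤M_j^{-1}Z_j) det M_j, we get det M_{N+1}/det M₁ ≥ h^{8D}.

On the other hand, tr M_{N+1} ≤ ρ²+2N. By the AM–GM inequality, the same ratio is at most

$$(1+2N/\rho^2)^D=(1+Dh^6/16)^D\le h^{7D}.$$

This is a contradiction. ∎

Take the smallest allowed k₀. Within T rounds, every record has κ ≤ k₀+T. This range is covered by O(log log T) intervals [h,h^{9/8}) with h ≥ k₀. So there are O(D log log T) epochs, and fewer than 8D completed epochs have κ = k₀. The regret is O(D log log T + D log k₀), which is the first claim.

**Finding anchors.** Play every point of a maximal (Δ/2)-separated subset of X in the ℓ₁ norm. By volume comparison, it has at most N₀ = (5/Δ)^m points. Let A be the set of observed responses. Let x̄_a be the average of the points with response a. By convexity, a is a best response to x̄_a.

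At some played point, a\* has margin Δ/2, so it is the response there. Hence a\* has margin Δ/(2N₀) at its average. Apply the first claim with this margin. This completes the proof of Theorem 1. ∎

We will also need a query version.

**Corollary 5.** Given anchors and η ∈ (0,1), one can find in O(mn log(mn/(Δη))) rounds a point whose observed response lies in A and pays the leader at least OPT−η.

*Proof.* Take the smallest allowed k₀ that is at least 1/η. Stop when the first point played in an epoch receives the response a. Its payoff is at least OPT−k₀^{-2}. All earlier epochs have κ = k₀, so Lemma 4 bounds their number by 8D. ∎

## 3. Proof of Theorem 2

Both parts rest on a coding argument: early failures carry few bits, so high precision requires new failures at every scale.

**Lemma 6.** Let a game with n follower actions depend on a uniform parameter θ ∈ [0,1]^d. Fix a deterministic algorithm and a function a₀ from X to actions. Call round t a *failure* if a_t ≠ a₀(x_t).

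Suppose Λ ≥ 1 and, for every t ≤ T, the first t responses determine a cube of side Λ/t that contains θ with probability at least 1/2. Then the expected number of failures is at least

$$\frac d{64}\big(\log\log T-\log\log(2n\Lambda)-4\big).$$

*Proof.* Put $t_j=2^{2^j}$. Let j₀ be the least j with t_j ≥ (2nΛ)⁸, so j₀ ≥ 4. Let K be the greatest j with t_j ≤ T. Block j₀ consists of the first $t_{j_0}$ rounds, and block j > j₀ consists of the rounds in (t_{j−1},t_j]. Let f_j be the expected number of failures in block j.

Fix k with j₀ ≤ k ≤ K. The first t_k responses are determined by the list of failures. Encode each failure in block j by a flag bit, its time and its action, using at most 2^{j+1} bits. End each block with one bit. This is a prefix code, and its expected length is at most

$$\sum_{j=j_0}^k2^{j+1}f_j+2^{k-4}.$$

There are at most $2^{d2^{k-1}}$ codewords of length at most d2^{k−1}. Each determines a cube of volume at most $2^{-(7/8)d2^k}$. These cubes have total volume at most 1/4. Thus, with probability at least 1/4, the codeword is longer than d2^{k−1}.

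The expected length is therefore at least d2^{k−3}, which gives

$$\sum_{j=j_0}^k2^{j-k}f_j\ge d/32 .$$

Summing over k gives 2Σ_j f_j ≥ d(K−j₀+1)/32. Finally, K > log log T − 1 and j₀ < log log(2nΛ) + 4. ∎

Let R be the worst-case regret of the algorithm at horizon T. We may assume R ≤ mn log log T. Below, Λ = O(m(R+1)), so Lemma 6 gives Ω(d log log T) failures for large T.

We specify the follower's payoffs as affine functions on the simplex with values in [−1,1]. Rescaling to [0,1] halves the margins. Unused actions have payoff −1 and are never played. Regret is nonnegative in every round, so R also bounds the regret of every initial segment of rounds.

### Part (a)

Put H = ⌊(n+1)/4⌋, σ = 1/(8H) and τ = σ²/4. Write a point of the simplex as x = (z,s,y,p,q), with z ∈ ℝ^{m−4}. For l = 1,…,2H−1, put

$$\psi_l=2l\sigma p-(l\sigma)^2=p^2-(p-l\sigma)^2 .$$

For each even l there is a *buffer* action with payoff ψ_l. For each odd l there are three actions, with parameters θ_l, θ′_l ∈ [0,1]^{m−4}:

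| Action | Follower's payoff |
|---|---|
| target A_l | ψ_l |
| B_l | ψ_l + τ(y − 1/4 − s + θ_l·z) |
| C_l | ψ_l + τ(y − 1/4 + s − θ′_l·z) |

The leader earns y if the response is a target, and 0 otherwise. Ties are broken by a fixed order with targets first. Call this game G(θ,θ′). Here θ and θ′ lie in [0,1]^d, with d = (m−4)H = Ω(mn).

Each term τ(⋯) has absolute value at most σ²/2. This has two consequences.

- If p = lσ, then A_l is a best response whenever both of its brackets are nonpositive. The points with p = lσ and q = 1−lσ are anchors for the targets, with rescaled margin τ/8 ≥ (16n)^{-2}.
- Given x, let l be an odd index minimizing |p−lσ|. Every other odd index l′ has |p−l′σ| ≥ σ. Its neighboring buffer on the side of l then has payoff at least ψ_{l′}+σ². So the only *candidates* for a best response are A_l, B_l, C_l and the buffers.

With l as in the second item, set a₀(x) = A_l. In G(θ,θ), a target response requires y ≤ 1/4, as we see by adding the two brackets. Hence OPT = 1/4 in that game, and every failure costs 1/4.

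*Claim.* If x receives the same response in G(θ,θ) and G(θ′,θ′), it also receives that response in G(θ,θ′).

To see this, consider the payoff difference of two candidates in G(θ,θ′). If neither is C_l, it equals their difference in G(θ,θ). If neither is B_l, it equals their difference in G(θ′,θ′). For the pair B_l, C_l, it is the average of those two differences. So the common response wins every comparison, including tie-breaking. This proves the claim.

Now suppose G(θ,θ) and G(θ′,θ′) give the same first t responses. By the claim, so does G(θ,θ′), and the algorithm earns at most 1/4 in each of those rounds.

Suppose δ = θ′_{l,i} − θ_{l,i} > 0 for some l and i. Take

$$z=e_i/8,\quad s=(\theta_{l,i}+\theta'_{l,i})/16,\quad y=1/4+\delta/16,\quad p=l\sigma .$$

These coordinates sum to less than 1, and we put the remainder on q. Both brackets vanish at this point. So G(θ,θ′) has optimum at least 1/4+δ/16, and therefore tδ/16 ≤ R.

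By symmetry, ‖θ−θ′‖_∞ ≤ 16R/t. Lemma 6 thus applies to the games G(θ,θ) with Λ = 16R+1. It gives R = Ω(mn log log T). ∎

### Part (b)

Let d = min(m,n)−1, and let s₁,…,s_d be the first d coordinates of x. Action 0 pays the follower 0. Action l ∈ {1,…,d} pays him s_l − (1+θ_l)/(2d). The leader earns Σ_l s_l under action 0, and nothing otherwise.

A point with s = 0 is an anchor with rescaled margin 1/(4d). Also OPT = Σ_l(1+θ_l)/(2d) ≥ 1/2. With a₀ ≡ 0, each failure costs at least 1/2.

Fix the algorithm's random seed so that its regret, averaged over θ, is at most R. With probability at least 1/2, the best of the first t rounds has regret at most 2R/t. If t > 4R, that round is not a failure, so its strategy satisfies

$$0\le(1+\theta_l)/(2d)-s_l\le2R/t\quad\text{for all }l.$$

This places θ in a cube of side 4dR/t. If t ≤ 4R, use the whole unit cube. Lemma 6 with Λ = 4dR+1 finishes the proof. ∎

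## 4. Proof of Theorem 3

We may discard states of prior zero and assume OPT > 0.

As in [FTX22, LL24], to *query* a nonzero y with 0 ≤ y ≤ λ, we use the scheme with signals y and λ−y until y is sent. This reveals whether y ∈ F. It takes 1/|y| rounds in expectation. So its expected regret, which we call its *cost*, is at most

$$\mathrm{OPT}/|y|\ \text{ in general},\qquad(\mathrm{OPT}-|y|)/|y|\ \text{ if }y\in F.\tag{2}$$

These bounds do not change if all masses are rescaled. The conditional expected regret of each round is nonnegative, so we may bound the cost of all queries as if the horizon never interrupted them.

The algorithm has three stages. Stages 1 and 2 reach inverse polynomial accuracy. Stage 3 reaches accuracy 1/T.

### Stage 1: finding an accepted signal

Let L = ⌊log m⌋+1. For an ordered pair (i,j), possibly with i = j, put

$$y^{ij}(v)=\min(\lambda_i,v)\,e_i+(v-\lambda_i)^+e_j .$$

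For U = 1, 1/2, 1/4, …, make the following *pass*. For each s = 1,2,4,…,2^{L−1}, draw ⌈2m²/s⌉ independent uniform pairs (i,j), and query y^{ij}(U/s) whenever it is at most λ. Stop at the first accepted query, and call it z.

**Lemma 7.** Stage 1 has expected cost O(m²L²), and E[OPT/|z|] = O(mL).

*Proof.* We first decompose an optimal y. While some j has y_j > 0 > w_j, some i has y_i > 0 and w_i > 0. Subtract the largest multiple of |w_j|e_i + w_i e_j that keeps y nonnegative. This preserves w·y and zeroes a coordinate. At the end, split the remainder into single coordinates.

We obtain at most m pieces in F, with distinct supports of size at most two. Order their masses as μ₁ ≥ μ₂ ≥ …, padding with zeros. Then OPT ≤ Σ sμ_s, where s runs over 1,2,4,…,2^{L−1}. So some such s has μ_s ≥ OPT/(sL).

Take a piece with support {i,j}, where w_i ≥ w_j, and with mass at least v. Scale it down to mass v, and move as much mass as possible from j to i. This shows y^{ij}(v) ∈ F.

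Thus, when U ≤ OPT/L, at least s of the m² pairs succeed at mass U/s. Such a pass succeeds with probability at least 1−e^{-2}.

The quantity OPT/U doubles with each pass, and 2e^{-2} < 1. So its sum over the executed passes has expectation O(L). By (2), a pass costs at most 3m²L·OPT/U. Also |z| ≥ U/m for the last U. Both claims follow. ∎

### Stage 2: reaching polynomial accuracy

Put ε₀ = (8m²)^{-4} and η = ε₀/(9m²). Given z ∈ F, rescale all masses, including λ and OPT, so that |z| = 1/3. Define

$$c_i=\min(\lambda_i,1),\qquad B=\sum_ic_iw_i^+,\qquad F_1=\{y\in F:|y|\le1\}.$$

Query (z+c_ie_i)/2 for every i. Let g be half the average of z and the accepted queries. Every query with w_i > 0 is accepted. Hence

$$g\le c/2,\qquad 1/12\le|g|\le1/3,\qquad B/(8m)\le w\cdot g\le B.$$

For each state j, define

$$t_j=\max\{t\in[0,c_j/2]:w\cdot(g+te_j)\ge0\}.$$

For any t, we can decide whether t_j ≥ t with at most one query, of mass at least 1/12. Moreover,

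$$|w_j|\,t_j\le B,\qquad\text{and}\qquad y_j\le8m\,t_j\ \text{ for all }y\in F_1.\tag{3}$$

The first inequality follows from t_j ≤ c_j if w_j ≥ 0, and from w·g ≤ B otherwise. The second is clear if t_j = c_j/2. Otherwise w_j < 0 and t_j = w·g/|w_j| ≥ B/(8m|w_j|), while every y ∈ F₁ has |w_j|y_j ≤ B.

Find J = {j : t_j ≥ ηc_j} with at most m queries. Every j ∉ J has w_j < 0. By (3), zeroing the coordinates outside J in a point y ∈ F₁ loses mass at most 8m²η and does not decrease w·y. Put

$$Y=\{y:0\le y\le c,\ \operatorname{supp}y\subseteq J,\ 1/24\le|y|\le1\}.$$

Then Y contains the restriction g_J of g to J. It also contains an accepted point of mass at least min(OPT,1) − 8m²η.

Queries in Y simulate a two-action Stackelberg game. Use the coordinates x_j = y_j/(mc_j) for j ∈ J, so that ‖x‖₁ ≤ 1. Define a vector ω as follows.

- If B > 0, put ω_j = ηw_jc_j/B. By (3), |ω_j| ≤ 1.
- If B = 0, then (3) gives w_j = 0 on J, so all of Y is accepted. Put ω_j = 1.

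In both cases, y ∈ Y is accepted exactly when ω·x ≥ 0. Give the follower the payoff row ω⁺ for accepting and ω⁻ for rejecting. Give the leader |y| on acceptance and 0 on rejection. Then g_J is an anchor for acceptance, with margin η/(8m²).

By Corollary 5, O(m log m) queries in Y find z′ ∈ F with

$$|z'|\ge\min(\mathrm{OPT},1)-\varepsilon_0 .$$

If |z′| ≥ 2/3, repeat Stage 2 from z′.

Every query in a repetition has mass at least |z|/8, so the repetition costs O(m log m · OPT/|z|). In the original units, |z| at least doubles between repetitions. By Lemma 7, the expected total cost of Stage 2 is O(m² log² m).

We keep the units, and the quantities g, c, B and t_j, of the last repetition. We rename z′ as z. Since |z| < 2/3, we now have

$$\mathrm{OPT}<1,\qquad F=F_1,\qquad|z|\ge1/4,\qquad\mathrm{OPT}-|z|\le\varepsilon_0 .$$

### Stage 3: reaching accuracy 1/T

We maintain a point z ∈ F whose mass never decreases. Call OPT−|z| the *gap*.

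Moving mass between two states does not change the objective. If such a move is rejected, we learn an exact comparison and never need to try that move again. This observation removes the factor m from the leading term.

**Centering.** Keep one list P throughout Stage 3. Initially it contains all ordered pairs of distinct states. To *center* z, query

$$z^{ij}=z+d_{ij}(e_j-e_i),\qquad d_{ij}=\min(z_i,\lambda_j-z_j),$$

for every (i,j) ∈ P. Permanently delete the rejected pairs from P. Then replace z by the average of z and the accepted queries. This preserves |z| and membership in F.

**Lemma 8.** After centering, w·z ≥ w·y/(4m²) for every y ∈ F with |y| ≥ |z|.

*Proof.* Here z denotes the point before centering. A pair with w_j > w_i is never rejected, so it always belongs to P.

Put y′ = (|z|/|y|)y. Then w·y′ ≥ w·y/4. Transport mass from the coordinates where z exceeds y′ to those where y′ exceeds z. This writes y′−z = Σ f_{ij}(e_j−e_i), with 0 ≤ f_{ij} ≤ d_{ij}. Since w·z ≥ 0,

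$$w\cdot y'\le w\cdot z+\sum_{w_j>w_i}d_{ij}(w_j-w_i)\le w\cdot z+\sum_{w_j>w_i}w\cdot z^{ij}.$$

The new point is an average of at most m² points of F, including all those on the right. ∎

**Preparation.** For every integer k, put $\varepsilon_k=\varepsilon_0^{(5/4)^k}$. Let K be the least k ≥ 0 with ε_k ≤ 1/T, so K = O(log log T).

Locate each t_j among the thresholds ε_{−7},…,ε_{K+1} by binary search. This costs O(m log(K+9)). That is O(m log m + K), because m ln x ≤ m ln m + x for all x > 0.

**Phases.** Run phases k = 0,…,K−1. In phase k, write ε = ε_k and δ = ε^{7/4}. State j starts the phase *active* if t_j ≥ ε_{k+2}. It is *cheap* if t_j ≥ ε_{k−7}. Repeat the following steps.

1. Center z.
2. Choose an active j with z_j+δ ≤ λ_j. If there is none, end the phase.
3. Query z+δe_j.
   - If it is accepted, make it the new z.
   - If it is rejected and j is cheap, end the phase.
   - If it is rejected and j is not cheap, deactivate j for this phase.

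**Lemma 9.** At the end of phase k, the gap is at most ε_{k+1}.

*Proof.* Put γ = ε^{5/4} = ε_{k+1}. Suppose the final gap exceeds γ. Then the gap exceeds γ throughout the phase. Fix an optimal y\* ∈ F, and recall that ε^{1/4} ≤ 1/(8m²).

*A cheap state is never rejected in step 3.* Let y⁺ ∈ F equal c on the states with w_i > 0, and zero elsewhere. Then w·y⁺ = B. The point (1−γ)y\* + γy⁺ lies in F and has mass at least OPT−γ ≥ |z|. Lemma 8 gives w·z ≥ γB/(4m²).

If j is cheap, then t_j ≥ ε^{1/4}, because (4/5)⁷ < 1/4. By (3),

$$\delta|w_j|\le\varepsilon^{3/2}B\le\gamma B/(8m^2)\le w\cdot z .$$

So the query is accepted.

*A state with $y^*_j\ge\gamma/m$ is never rejected in step 3.* This is clear if w_j ≥ 0. Otherwise, apply Lemma 8 to y\* − (γ/m)e_j, which lies in F and has mass at least |z|. It gives

$$w\cdot z\ge\gamma|w_j|/(4m^3)\ge\delta|w_j| .$$

So this query is also accepted.

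By the first statement, the phase ends in step 2. At that moment some j has $y^*_j-z_j>\gamma/m\ge\delta$. In particular, z_j+δ ≤ λ_j. By (3),

$$t_j\ge\gamma/(8m^2)\ge\varepsilon^{3/2}\ge\varepsilon_{k+2}.$$

So j started the phase active. By the second statement, it is still active. Step 2 could therefore have chosen it, a contradiction. ∎

**Cost of accepted queries.** Phase k starts with gap at most ε. It therefore has at most ε/δ+m+1 iterations, each with at most m² queries. By (2), an accepted query costs at most 4ε. The total for the phase is at most

$$4m^2\big(\varepsilon^{1/4}+(m+1)\varepsilon\big)\le1 .$$

**Cost of rejected queries.** Each costs at most 4. Over all phases, the numbers of rejections are as follows.

- Centering causes at most m², since each deletes a pair from P.
- Cheap states cause at most K, one per phase.
- Other states cause at most 9m. Each is rejected at most once per phase, and ε_{k+2} ≤ t_j < ε_{k−7} holds for at most nine values of k.

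Thus Stage 3 costs O(m²+K).

Afterwards, use the scheme (z, λ−z) in all remaining rounds. One rescaled unit of mass is at most 3 original units, so these rounds add regret at most 3Tε_K ≤ 3. Adding the three stages gives O(log log T + m² log² m). ∎

### The lower bounds in m

Put r = ⌊m/2⌋ and ζ = 1/(8r³). There are r *heavy* states, which share prior mass 1−ζ equally. The other states are *light* and share mass ζ equally.

Choose a light state i and a heavy state j uniformly at random. Set w_i = 1/λ_i and w_j = −1/λ_j. Set w_l = −2/λ_i for every other state l. The signal λ_ie_i+λ_je_j is accepted, so OPT ≥ 1/(2r).

Every accepted signal satisfies

$$\sum_{l\ne i,j}y_l\le y_i/2 .$$

In particular, its mass is at most 2/r.

Call a signal *light* if at least half of its mass lies on light states. In any round, light signals have total probability at most 2ζ.

If a signal that is not light is accepted, the displayed inequality shows that i is its unique largest light coordinate and j is its unique largest heavy coordinate. So such a signal is accepted for at most one of the at least r² pairs (i,j). Call it *useful* if it is accepted for some pair.

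Let q bound the probability of sending a useful signal in one round. We may take q = 4/r for two-signal schemes, and q = 1 in general.

Couple the true run with a run against a receiver who always rejects. The latter run is independent of (i,j), and the two agree until the first acceptance. Put T₀ = ⌊r²/(4q)⌋ ≤ T. The probability of any acceptance in the first T₀ rounds is at most

$$2\zeta T_0+qT_0/r^2\le1/2 .$$

After the first acceptance, the conditional expected payoff of each round is at most OPT. So the expected payoff in the first T₀ rounds is at most 1+T₀·OPT/2. The regret is therefore at least T₀/(4r)−1. This is Ω(m²) for two-signal schemes and Ω(m) in general. ∎

## 5. What remains open

The theorems concern regret. The optimistic step in Section 2 is a nonconvex program, and no running-time bound is claimed.

For randomized algorithms in Stackelberg games, the optimal coefficient of log log T lies between the orders min(m,n) and mn. For persuasion with arbitrarily many signals, the optimal additive term lies between the orders m and m² log² m.
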